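\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{Convergent expansions of chaotic statistics over unstable invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums over unstable invariant tori have been proposed as an extension of periodic orbit theory to hyperchaos, so far with heuristic weights. We derive the weights for flows in which a continuous symmetry is weakly broken, assuming that the unforced, symmetry-reduced return map is uniformly hyperbolic. Each point of a torus is weighted by the inverse of the unstable Jacobian accumulated over one circuit. We prove that, at fixed forcing, the resulting sum converges to the chaotic time average whenever that average exists, whether the tori are quasiperiodic or phase-locked. For exponentially mixing dynamics, a version of the sum converges exponentially in the period. Weighting along each torus is essential: if the forcing moves the Lyapunov exponent of a circle symmetry away from zero, no combination of long-time averages on quasiperiodic tori gives the correct statistics. In an explicit hyperchaotic system, for which all hypotheses are verified, non-negative combinations of such averages have an error at least proportional to the forcing.
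\end{abstract}

\maketitle

\begin{quotation}
Periodic orbit theory prescribes how much each unstable cycle contributes to the statistics of a chaotic attractor. Unstable invariant tori have been found numerically in hyperchaotic attractors, and averages over them can resemble those of the chaos, but no corresponding prescription has been available. We give one for systems with a weakly broken symmetry and prove that it converges. We also show that giving each quasiperiodic torus a single number as its weight leaves an error that adding more tori cannot remove.
\end{quotation}

\section{Introduction}

The long-time averages of a uniformly hyperbolic attractor can be recovered from its unstable periodic orbits, each weighted by the inverse of the product of its unstable multipliers \cite{bowen,goy,cvitanovic}. When the equations have a continuous symmetry, the same holds after symmetry reduction, with relative periodic orbits (RPOs) in place of periodic ones \cite{budanur}. In the full state space an RPO is an invariant torus, and it typically survives as an unstable invariant torus (UIT) when the symmetry is weakly broken. Symmetry reduction is then no longer possible.

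Parker and Schneider \cite{ps} found UITs in a hyperchaotic attractor. They noted that tori are absent from the usual trace formulae, and asked how they should enter periodic orbit expansions. Parker, Ashtari and Schneider \cite{pas} then continued twelve RPOs of a generalised Kuramoto--Sivashinsky equation to UITs of a forced equation, whose attractor has a second positive Lyapunov exponent. They estimated the mean of an observable $\Gamma$ by
\begin{equation}\label{eq:ansatz}
\hat\Gamma=\frac{\sum_i w_i\Gamma_i}{\sum_i w_i},
\end{equation}
where $\Gamma_i$ is the long-time average on the $i$th quasiperiodic torus. Following Zoldi and Greenside \cite{zg}, they took $1/w_i$ to be the sum of its positive Lyapunov exponents. Several averages were reproduced to within a few per cent, and the existence of derivable weights was left open. More recently, Pughe-Sanford \emph{et al.} \cite{lsw} showed how to fit the weights in (\ref{eq:ansatz}) for any library of reference states, using data from a chaotic trajectory.

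In the mathematical literature these tori are the periodic centre leaves of a partially hyperbolic system \cite{hps,in}. Wang and Zhu \cite{wz} proved a specification property for compact centre leaves and related the number of periodic leaves to the topological entropy. Equilibrium states have been constructed when the motion along the leaves is isometric or has bounded stretching \cite{crh,cpz}. That condition fails once a centre exponent becomes positive. The centre foliation can then also fail to be absolutely continuous \cite{sw}, so physical statistics cannot be obtained simply by collapsing each leaf to a point.

Here we answer the question of the weights, under the hyperbolicity hypothesis on the unforced reduced dynamics that underlies rigorous periodic orbit theory. The correct weight is a density on the torus: a point $z$ receives the weight $1/J(z)$, where $J(z)$ is the expansion of strong unstable volume during one circuit starting from $z$. Theorem~\ref{thm:main} shows that the resulting sum converges whenever the chaotic average exists, and that it also reproduces large fluctuations. Theorem~\ref{thm:rate} gives exponential convergence under exponential mixing. Theorem~\ref{thm:bias} shows that long-time averages on quasiperiodic tori are biased whenever the centre exponent is non-zero, however their weights are chosen. Theorem~\ref{thm:model} verifies all the hypotheses in an explicit hyperchaotic system and bounds that bias from below. To our knowledge, this is the first torus expansion proved to converge in the absence of an exact symmetry.

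Section~\ref{sec:systems} introduces the class of systems and the example. Section~\ref{sec:tori} describes the tori and calculates the volume of trajectories that follow each of them. The four theorems are proved in section~\ref{sec:stats}, and their scope is discussed in section~\ref{sec:discussion}.

\section{Forced equivariant systems}\label{sec:systems}

Consider a smooth family of flows $\varphi^t$ on a finite-dimensional manifold, depending on a forcing amplitude $\epsilon$. At $\epsilon=0$ the flow commutes with a free action of $G=\mathbb T^d$. For example, $d=1$ describes translation in one periodic direction. The forcing may break this symmetry in any way.

We suppose that there is a $G$-invariant Poincar\'e section of dimension $D$. It contains a compact $G$-invariant region $U$, with smooth boundary, which the return map $F=F_\epsilon$ embeds in its own interior. The return time $\tau$ is smooth and positive, and the attractor is $\Lambda=\bigcap_{n\ge0}F^n(U)$. We use a $G$-invariant metric in which every group orbit has unit volume.

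Let $p:U\to U/G$ be the projection, and define the reduced map $f$ by $f\circ p=p\circ F_0$. Our standing hypothesis concerns only $f$:
\begin{itemize}
\item[(H)] The attractor $\Omega=\bigcap_{n\geq0}f^n(U/G)$ is a topologically mixing, uniformly hyperbolic set with at least one unstable direction.
\end{itemize}
Throughout, $\epsilon$ is sufficiently small but fixed, independently of the periods of the tori. We write $S_nA=\sum_{k=0}^{n-1}A\circ F^k$. The letter $C$ denotes constants, changing from line to line, that are independent of the period, the torus and the small length scales introduced below.

Our example is the suspension, with $\tau\equiv1$, of the map
\begin{equation}\label{eq:model}
F(x,\theta,v)=\Big(\ell\tilde x,\ \theta+\omega+a\sin\tilde x,\ \frac{v}{2\ell}+\frac{e^{i\tilde x}}2\Big),\qquad \tilde x=x+\epsilon\sin\theta .
\end{equation}
Here $x,\theta\in\mathbb R/2\pi\mathbb Z$, $v$ lies in the closed complex unit disc, and $\ell\ge3$ is an integer. The map is injective because $\sin(\pi/\ell)>1/\ell$, and it is dissipative, with Jacobian determinant $1/(4\ell)$. At $\epsilon=0$ it commutes with shifts of $\theta$. The reduced map is a Smale--Williams solenoid, so (H) holds.

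\subsection{Lyapunov exponents}

At $\epsilon=0$ the dynamics neither stretches nor contracts the group orbits exponentially, so they form a normally hyperbolic lamination of every order. The persistence theory of Hirsch, Pugh and Shub \cite{hps} (chapters 6 and 7) then gives the facts (F1)--(F3) below. The constants $C$, $R>0$ and $\lambda,\alpha\in(0,1)$ in them are uniform for small $\epsilon$.
\begin{itemize}
\item[(F1)] Over $\Lambda$ there is an invariant, $\alpha$-H\"older, dominated splitting $E^s\oplus E^c\oplus E^u$, with $\dim E^c=d$. Through each $z\in\Lambda$ pass uniformly $C^2$ discs $W^s(z)$ and $W^u(z)\subset\Lambda$ of radius $R$, tangent to $E^s$ and $E^u$ at $z$. These families are locally invariant. The maps $F^k$ and $F^{-k}$ contract them, respectively, by a factor of at most $C\lambda^k$.
\end{itemize}
We define
\[
J_n(z)=\big|\det DF^n|_{E^u(z)}\big|,\qquad J^c(z)=\big|\det DF|_{E^c(z)}\big| .
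\]
The growth rate of $J_n$ is the sum of the strong unstable exponents. The average of $\log J^c$ gives the sum of the centre exponents, which vanish at $\epsilon=0$ but need not vanish under forcing.

It is convenient to replace the metric by an $\alpha$-H\"older one that agrees with it on each of the three bundles and makes them orthogonal along $\Lambda$. This leaves $J_n$, $J^c$ and volumes tangent to $E^c$ unchanged. It alters distances by bounded factors and the volume, $\vol$, by a positive H\"older density. On a ball of radius $\eta$ the new metric is Euclidean up to a factor $1+O(\eta^\alpha)$.

\section{Unstable invariant tori}\label{sec:tori}

\subsection{Continuation from RPOs}

The remaining facts from persistence theory describe the continued group orbits.
\begin{itemize}
\item[(F2)] For each $\xi\in\Omega$, the orbit $p^{-1}(\xi)$ continues to a uniformly $C^2$ torus $\gamma_\xi\subset\Lambda$ tangent to $E^c$, and $F(\gamma_\xi)=\gamma_{f\xi}$. It depends continuously on $F$, and tends to $p^{-1}(\xi)$ in $C^1$ as $\epsilon\to0$, uniformly in $\xi$.
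\item[(F3)] The discs $W^u(z)$, $z\in\gamma_\xi$, form a uniformly $C^2$ manifold $W^{cu}(\gamma_\xi)$ tangent to $E^c\oplus E^u$. Each $y$ within $R/C$ of $\gamma_\xi$ has unique \emph{coordinates} $(z,\hat y)$ with $z\in\gamma_\xi$, $\hat y\in W^u(z)$ and $y\in W^s(\hat y)$. They satisfy $d(y,\hat y)+d(\hat y,z)\le C\dist(y,\gamma_\xi)$.
\end{itemize}
We write $\Pi y=z$, and denote by $m$, $m^u$ and $m^s$ the volumes on the tori and on the two families of discs.

A point $\xi\in\Fix f^n$ represents an RPO that closes after $n$ returns. For the forced flow, $\gamma_\xi$ sweeps out an unstable invariant $(d+1)$-torus, one circuit of which is described by $F^n:\gamma_\xi\to\gamma_\xi$. We make no assumption about this map. It may be quasiperiodic, phase-locked or, if $d\geq2$, chaotic.

We also use the absolute continuity of the strong laminations \cite{pughshub,brinpesin}. Holonomy along stable discs, between two $C^2$ transversals nearly tangent to $E^c\oplus E^u$, is absolutely continuous. Its Jacobian is the infinite product of the ratios of the Jacobians of $F$ along the successive images of the two transversals. If corresponding points and tangent planes are initially $O(\eta)$ apart, they approach each other exponentially, and the product is $e^{O(\eta^\alpha)}$.

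Take as transversals the translates of $W^{cu}(\gamma_\xi)$ in charts of size $O(\eta)$, and apply Fubini's theorem. Then repeat the argument with $F^{-1}$ for the unstable discs inside $W^{cu}(\gamma_\xi)$. For $h\ge0$ supported within $O(\eta)$ of $\gamma_\xi$, this gives
\begin{equation}\label{eq:fubini}
\int h\dd\vol=e^{O(\eta^\alpha)}\int_{\gamma_\xi}\dd m(z)\int_{W^u(z)}\dd m^u(\hat y)\int_{W^s(\hat y)}h\dd m^s .
\end{equation}
No absolute continuity of the family of tori is needed.

\subsection{Trajectories that follow a torus}

For $\xi\in\Omega$, define the tube
\[
B_r(\xi,n)=\{y\in U:\ \dist(F^ky,\gamma_{f^k\xi})\le r\ \text{ for }0\le k\le n\}.
\]
With $\psi(t)=\max(1-t,0)$, define also the cut-off
\[
K_{\xi,n}(y)=\mathbf 1_{B_r(\xi,n)}(y)\;\psi\Big(\frac{\dist(y,\gamma_\xi)}\eta\Big)\,\psi\Big(\frac{\dist(F^ny,\gamma_{f^n\xi})}\eta\Big).
\]
The following lemma refines the Bowen--Ruelle volume lemma \cite{br} by resolving the volume of a tube over the points of its torus.

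\begin{lemma}\label{lem:tube}
There are $r_0,c_0>0$, independent of $\epsilon$, such that the following hold for $r\le r_0$ and $\eta\le r/C$.
\begin{enumerate}
\item[(a)] If $y\in B_r(\xi,n)$ and $0\le k\le n$, then $d(F^ky,F^k\Pi y)\le Cr(\lambda^k+\lambda^{n-k})$.
\item[(b)] $\Pi_*(\vol|_{B_r(\xi,n)})\le C\,m/J_n$ as measures on $\gamma_\xi$.
\item[(c)] $\Pi_*(K_{\xi,n}\vol)=c_0\eta^{D-d}\big(1+O(\eta^\alpha+\lambda^n)\big)\,m/J_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in B_r(\xi,n)$ have coordinates $(z,\hat y)$. We claim that $(F^kz,F^k\hat y)$ are the coordinates of $F^ky$ relative to $\gamma_{f^k\xi}$ for all $k\le n$. If this holds for some $k<n$, then by (F3) the stable and unstable displacements at time $k$ are at most $Cr$. One further iterate multiplies them by a bounded factor, which leaves them below $R$ if $r_0$ is small. Uniqueness of the coordinates gives the claim for $k+1$.

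Put $b_s=d(y,\hat y)$ and $b_u=d(F^n\hat y,F^nz)$. Applying (F3) at times $0$ and $n$ gives $b_s\le C\dist(y,\gamma_\xi)$ and $b_u\le C\dist(F^ny,\gamma_{f^n\xi})$. By (F1),
\begin{equation}\label{eq:shadow}
d(F^ky,F^kz)\le C(\lambda^kb_s+\lambda^{n-k}b_u),
\end{equation}
which proves (a). Conversely, any choice of $z$, $F^n\hat y\in W^u(F^nz)$ and $y\in W^s(\hat y)$ with $b_s,b_u\le r/C$ gives a point of the tube.

Now change variable in (\ref{eq:fubini}) from $\hat y$ to $F^n\hat y$. The Jacobian of this change is $J_n(\hat y)$. Since $\log J_1$ is H\"older and $d(F^k\hat y,F^kz)\le C\lambda^{n-k}b_u$, it equals $e^{O(b_u^\alpha)}J_n(z)$. For $h\geq0$ supported where $b_s,b_u\le C\eta$, we therefore have
\begin{equation}\label{eq:tubeint}
\int h\dd\vol=e^{O(\eta^\alpha)}\int_{\gamma_\xi}\frac{\dd m(z)}{J_n(z)}\int_{W^u(F^nz)}\dd m^u\int_{W^s(\hat y)}h\dd m^s .
\end{equation}
Using this with $r$ in place of $\eta$ proves (b).

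For (c), note that the region $b_s,b_u\le C\eta$ contains the support of $K_{\xi,n}$ and lies in the tube. In this region $d(\hat y,z)$ and $d(F^ny,F^n\hat y)$ are $O(\lambda^n\eta)$, and the discs are orthogonal to the tori up to an angle $O(\eta^\alpha)$. Hence $\dist(y,\gamma_\xi)$ and $\dist(F^ny,\gamma_{f^n\xi})$ equal $b_s$ and $b_u$ up to $O(\eta^{1+\alpha}+\lambda^n\eta)$, and
\[
K_{\xi,n}=\psi(b_s/\eta)\,\psi(b_u/\eta)+O(\eta^\alpha+\lambda^n).
\]
The two inner integrals in (\ref{eq:tubeint}) are thus $c_0\eta^{D-d}(1+O(\eta^\alpha+\lambda^n))$. Here $c_0$ is the product of the integrals of $\psi(|\cdot|)$ over Euclidean spaces of dimensions $\dim E^s$ and $\dim E^u$.
\end{proof}

\subsection{Covering the attractor}

By (F2), we can fix $r\le r_0$ so that the following holds for all small $\epsilon$:
\begin{itemize}
\item[(S)] If $\gamma_\xi$ and $\gamma_{\xi'}$ come within $3r$ of each other, then their Hausdorff distance is at most $r_0$, and $d(\xi,\xi')$ is less than an expansivity constant of $f|_\Omega$.
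\end{itemize}

\begin{lemma}\label{lem:cover}
There are $\delta>0$ and integers $j_0,N_0$ such that, for small $\epsilon$ and with $V=F^{j_0}(U)$:
\begin{enumerate}
\item[(a)] the tubes $B_r(\xi,n)$, $\xi\in\Fix f^n$, are pairwise disjoint;
\item[(b)] every $y\in V$ with $d(py,pF^ny)\le\delta$ lies in one of them;
\item[(c)] for $n>N_0$, the tubes $B_r(\xi,n-N_0)$, $\xi\in\Fix f^n$, cover $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (S), periodicity and expansivity.

By the shadowing lemma \cite{bowen}, there is $\delta\le r/C$ such that every $n$-periodic $3\delta$-pseudo-orbit of $f$ lying within $\delta$ of $\Omega$ is $r/C$-shadowed by the orbit of some $\xi\in\Fix f^n$. Choose $j_0$ so that $f^{j_0}(U/G)$ is within $\delta/2$ of $\Omega$. For small $\epsilon$, the set $p(V)$ is within $\delta$ of $\Omega$, and $d(pFy,fpy)\le\delta$ for all $y\in U$. As $F(V)\subset V$, trajectories in $V$ project to $\delta$-pseudo-orbits near $\Omega$.

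In case (b), the projected segment closes to a periodic pseudo-orbit. In case (c), topological mixing provides a fixed number $N_0$ of steps in $\Omega$ with which any projected segment of length $n-N_0$ can be closed. In both cases, shadowing places each point $F^ky$ of the segment within $r/2$ of $p^{-1}(f^k\xi)$, and so within $r$ of $\gamma_{f^k\xi}$.
\end{proof}

We also take $\epsilon$ small enough that every $p(\gamma_\xi)$ has diameter at most $\delta/2$. From now on constants may depend on $\epsilon$.

Put $K_n=\sum_{\xi\in\Fix f^n}K_{\xi,n}$, so that $0\le K_n\le1$. Although $K_n$ involves exponentially many tori, it is a regular function of the two ends of a trajectory. This rests on the H\"older dependence of centre leaves on $\xi$, which is known \cite{in}; we prove the form that we need.

\begin{lemma}\label{lem:ends}
There are $\beta\in(0,\alpha]$ and $\eta_0>0$ such that, for all $n$, all $\eta\le\eta_0$ and all $y,y'\in U$,
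\[
|K_n(y)-K_n(y')|\le C\eta^{-1}\Delta^\beta,\qquad \Delta=d(y,y')+d(F^ny,F^ny').
\]
\end{lemma}

\begin{proof}
We may assume that $\Delta>0$ is small and that $K_{\xi,n}(y)>0$ for some $\xi\in\Fix f^n$. Then $y'$ and $F^ny'$ are both within $\eta+\Delta$ of $\gamma_\xi$. Since $V$ is a neighbourhood of $\Lambda$, Lemma~\ref{lem:cover}(b) gives $y'\in B_r(\xi',n)$ for some $\xi'\in\Fix f^n$.

Let $L>1$ be a Lipschitz constant for $F$ and $F^{-1}$, and let $j$ be the largest integer with $L^j\Delta\le r$. The trajectories of $y$ and $y'$ are within $r$ of each other at all times in $[0,n]$ that are within $j$ of either end. By periodicity and (S), the tori $\gamma_{f^k\xi}$ and $\gamma_{f^k\xi'}$ are at Hausdorff distance at most $r_0$ for all $|k|\le j$.

Thus $F^{-j}z\in B_{r_0}(f^{-j}\xi,2j)$ for every $z\in\gamma_{\xi'}$, and Lemma~\ref{lem:tube}(a) gives $\dist(z,\gamma_\xi)\le C\lambda^j$. The same holds with $\xi$ and $\xi'$ exchanged. The Hausdorff distance between $\gamma_\xi$ and $\gamma_{\xi'}$ is therefore at most $C\Delta^\beta$, with $\beta=\min(\alpha,\log\lambda^{-1}/\log L)$. The result follows because $\psi$ is Lipschitz.
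\end{proof}

\section{Statistical predictions}\label{sec:stats}

\subsection{Weights for the tori}

Let $\Gamma$ be a H\"older observable of the flow. For $\xi\in\Fix f^n$, let $T_n(z)=S_n\tau(z)$ be the duration of the circuit that starts from $z\in\gamma_\xi$. We define
\begin{equation}\label{eq:weights}
w_\xi=\int_{\gamma_\xi}\frac{T_n(z)}{J_n(z)}\dd m(z),\qquad
\Gamma_\xi=\frac1{w_\xi}\int_{\gamma_\xi}\frac{\dd m(z)}{J_n(z)}\int_0^{T_n(z)}\Gamma(\varphi^tz)\dd t .
\end{equation}
Let $\hat\Gamma_n$ be the weighted mean (\ref{eq:ansatz}) of these quantities over $\xi\in\Fix f^n$. The weights do not depend on $\Gamma$, and are determined by the torus and the linearised dynamics along it. At $\epsilon=0$, both $T_n$ and $J_n$ are constant on $\gamma_\xi$. Then $w_\xi=T_n\exp(-T_n\sum_{\chi>0}\chi)$, where the $\chi$ are the Lyapunov exponents of the RPO, and we recover the classical weight.

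To analyse this sum, put
\[
\tilde\Gamma(y)=\int_0^{\tau(y)}\Gamma(\varphi^ty)\dd t,\qquad
\nu_n=\sum_{\xi\in\Fix f^n}\frac{m|_{\gamma_\xi}}{J_n},\qquad Z_n=\nu_n(U).
\]
In this notation, $\hat\Gamma_n=\int S_n\tilde\Gamma\dd\nu_n\big/\int S_n\tau\dd\nu_n$.

\begin{theorem}\label{thm:main}
Assume (H), and let $\epsilon$ be sufficiently small.
\begin{enumerate}
\item[(a)] There are $C$ and $n_0$ such that, for each H\"older function $A$ on $U$, there is a constant $b_A$ with the following property. For every continuous $\Phi\ge0$ and every $n\ge n_0$,
\begin{align}
\int\Phi(S_nA)\dd\nu_n&\le C\int_U\Phi^*(S_nA)\dd\vol,\label{eq:upper}\\
\int_U\Phi(S_nA)\dd\vol&\le C\int\Phi^*(S_nA)\dd\nu_n,\label{eq:lower}
\end{align}
where $\Phi^*(s)=\max_{|t-s|\le b_A}\Phi(t)$. In particular, $C^{-1}\le Z_n\le C$.
\item[(b)] If the time average of $\Gamma$ converges to the same number $\bar\Gamma$ for almost every initial condition in $U$, then $\hat\Gamma_n\to\bar\Gamma$.
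\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tube}(a) and H\"older continuity, $|S_nA(y)-S_nA(\Pi y)|$ is bounded on $B_r(\xi,n)$, uniformly in $n$ and $\xi$.

Fix $\eta$ small and $n_0$ large, so that the factor $1+O(\eta^\alpha+\lambda^n)$ in Lemma~\ref{lem:tube}(c) is at least $1/2$ for $n\geq n_0$. Then
\[
\int_{\gamma_\xi}\Phi(S_nA)\frac{\dd m}{J_n}\le C\int_{B_r(\xi,n)}\Phi(S_nA\circ\Pi)\dd\vol\le C\int_{B_r(\xi,n)}\Phi^*(S_nA)\dd\vol .
\]
Summing over the disjoint tubes gives (\ref{eq:upper}).

For the converse, take $y\in U$ and put $y'=F^{j_0}y$. By Lemma~\ref{lem:cover}(c), $y'\in B_r(\xi,n-N_0)$ for some $\xi\in\Fix f^n$. Shifting or truncating a sum by a fixed number of steps changes it by a bounded amount. Hence $|S_nA(y)-S_nA(\Pi y')|\le b_A$, after increasing $b_A$. Since $F^{j_0}_*\vol\le C\vol$,
\[
\int_U\Phi(S_nA)\dd\vol\le C\sum_{\xi\in\Fix f^n}\int_{B_r(\xi,n-N_0)}\Phi^*(S_nA\circ\Pi)\dd\vol .
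\]
Lemma~\ref{lem:tube}(b) and $J_n\le CJ_{n-N_0}$ now give (\ref{eq:lower}). Taking $\Phi=1$ bounds $Z_n$.

For (b), take $A=\tilde\Gamma-\bar\Gamma\tau$ and $\Phi(s)=|s|$. The denominator of $\hat\Gamma_n$ is at least $nZ_n\min\tau$, so
\[
|\hat\Gamma_n-\bar\Gamma|\le C\int_U\frac{|S_nA|+b_A}{n}\dd\vol .
\]
By hypothesis $S_nA/n\to0$ almost everywhere, and bounded convergence completes the proof.
\end{proof}

The hypothesis in (b) says only that the quantity to be predicted is well defined. No mixing of the forced system, or sign of its centre exponents, is assumed.

Part (a) also controls fluctuations. With $\Phi(s)=e^{\kappa s}$, it shows that $\int e^{\kappa S_nA}\dd\nu_n$ and $\int_Ue^{\kappa S_nA}\dd\vol$ have a ratio bounded above and below, uniformly in $n$, for each real $\kappa$. The tori therefore give the exact scaled cumulant generating function of the chaotic dynamics whenever it exists.

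\subsection{Rate of convergence}

A rate requires a quantitative assumption, for which we take exponential mixing.
\begin{itemize}
\item[(M)] There are an invariant probability measure $\mu$ and $\sigma>0$ such that, for all Lipschitz functions $A_0,A_1,A_2$ on $U$ and all $0\le k\le n$,
\[
\Big|\int_UA_0\,(A_1\circ F^k)\,(A_2\circ F^n)\dd y-\mu(A_1)\mu(A_2)\int_UA_0\dd y\Big|\le Ce^{-\sigma\min(k,n-k)}\prod_{i=0}^2\|A_i\|_{\rm Lip}.
\]
\end{itemize}
Here $\mathrm dy$ is a smooth volume, and the norm includes the supremum.

If $A$ is Lipschitz and $\mu(A)=0$, then (M) gives $\int(S_nA)^2\dd y\le Cn$. The Borel--Cantelli lemma along $n=j^2$, together with boundedness of $A$, gives $S_nA/n\to0$ almost everywhere. By approximation, every continuous observable therefore has the time average $\bar\Gamma=\mu(\tilde\Gamma)/\mu(\tau)$ almost everywhere.

\begin{theorem}\label{thm:rate}
Assume (H) and (M), with $\epsilon$ sufficiently small. For every H\"older function $A$ there are $C_A,\sigma_A>0$ such that
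\begin{equation}\label{eq:rate}
\Big|\frac1{Z_n}\int A\circ F^k\dd\nu_n-\mu(A)\Big|\le C_Ae^{-\sigma_A\min(k,n-k)},\qquad 0\le k\le n,\quad n\ge n_0.
\end{equation}
Consequently $\hat\Gamma_n=\bar\Gamma+O(1/n)$. If the observable is sampled half-way around each circuit, at $k=\lfloor n/2\rfloor$, then for some $\sigma'>0$
\begin{equation}\label{eq:midpoint}
\frac{\sum_{\xi\in\Fix f^n}\int_{\gamma_\xi}(\tilde\Gamma\circ F^k)\,J_n^{-1}\dd m}{\sum_{\xi\in\Fix f^n}\int_{\gamma_\xi}(\tau\circ F^k)\,J_n^{-1}\dd m}=\bar\Gamma+O(e^{-\sigma'n}).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\|A\|_{\rm Lip}\le1$ and $\mu(A)=0$, and put $q=\min(k,n-k)$. We estimate
\[
I=\int K_n\,(A\circ F^k)\dd\vol
\]
in two ways.

On the support of $K_{\xi,n}$, equation (\ref{eq:shadow}) gives $|A(F^ky)-A(F^k\Pi y)|\le C\lambda^q$. Lemma~\ref{lem:tube}(c) and $Z_n\le C$ then yield
\begin{equation}\label{eq:I1}
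I=c_0\eta^{D-d}\Big[\int A\circ F^k\dd\nu_n+O(\eta^\alpha+\lambda^q)\Big].
\end{equation}

Next, write $\mathrm d\vol=\varrho\dd y$. By Lemma~\ref{lem:ends}, $\varrho K_n$ is a $\beta$-H\"older function of the pair $(y,F^ny)$, with constant $C/\eta$. A real H\"older function on a subset of a metric space extends to the whole space with the same constant and bound \cite{mcshane}. So $\varrho(y)K_n(y)=\mathcal K(y,F^ny)$, where $\mathcal K$ is defined on $U\times U$, is bounded by $C$ and has H\"older constant $C/\eta$.

For $0<t<1$, choose a partition of unity on $U$ consisting of $O(t^{-D})$ functions $e_i$, with Lipschitz norms $O(1/t)$ and supports within $t$ of points $y_i$. Then
\[
\mathcal K(y,y')=\sum_{i,j}\mathcal K(y_i,y_j)\,e_i(y)\,e_j(y')+O(t^\beta/\eta).
\]
Applying (M) to each term of this sum gives
\begin{equation}\label{eq:I2}
|I|\le C\big(t^\beta/\eta+t^{-2D-2}e^{-\sigma q}\big).
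\end{equation}

Now take $t=e^{-\sigma q/(2D+3)}$ and $\eta=t^{\beta/(D+2)}$. This is admissible for large $q$, and for bounded $q$ there is nothing to prove. The right-hand side of (\ref{eq:I2}) is at most $C\eta^{D+1}$. Comparison with (\ref{eq:I1}) gives
\[
\Big|\int A\circ F^k\dd\nu_n\Big|\le C(\eta^\alpha+\lambda^q).
\]
Since $Z_n\ge1/C$, this proves (\ref{eq:rate}) for Lipschitz $A$, with $C_A\le C\|A\|_{\rm Lip}$ and a rate independent of $A$.

A H\"older function of exponent $\alpha'$ is within $O(s^{\alpha'})$ of a function with Lipschitz norm $O(1/s)$, for any $0<s<1$. Choosing $s$ to decay exponentially in $q$ at a small enough rate proves (\ref{eq:rate}) in general. The last two assertions follow by applying it to $\tilde\Gamma$ and $\tau$, and either summing over $k$ or taking $k=\lfloor n/2\rfloor$.
\end{proof}

\subsection{The bias of long-time averages}

The quantity $\Gamma_\xi$ in (\ref{eq:weights}) is a weighted average over one circuit, whereas Ref.~\onlinecite{pas} uses long-time averages. We now show that this difference cannot be absorbed into the weights $w_i$.

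For periodic $\xi$, let $\nu$ be any weak limit point of
\[
\frac1{j\,m(\gamma_\xi)}\sum_{k=0}^{j-1}F^k_*(m|_{\gamma_\xi}),\qquad j\to\infty.
\]
We call $\nu(\tilde\Gamma)/\nu(\tau)$ a \emph{long-time average} on the torus. On a quasiperiodic torus, $\nu$ is the unique invariant probability measure, and this is the average used in Ref.~\onlinecite{pas}. On a phase-locked torus, it describes uniformly seeded trajectories confined to the torus.

Suppose that the chaotic statistics are given by an invariant measure $\mu$, and put $\chi_c=\mu(\log J^c)/\mu(\tau)$. For $d=1$, this is the Lyapunov exponent released by breaking the symmetry. It is the mean of a H\"older observable $\Gamma^c$ with $\tilde\Gamma^c=\log J^c$ on $\Lambda$. One obtains $\Gamma^c$ by spreading $\log J^c(y)$ along the trajectory from $y$ to $Fy$ with a smooth bump function in time.

\begin{theorem}\label{thm:bias}
Every long-time average of $\Gamma^c$ on a torus is at most zero, and on a quasiperiodic torus it equals zero. Hence the following hold for (\ref{eq:ansatz}), formed from long-time averages on any finite library of these tori.
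\begin{enumerate}
\item[(a)] If the tori are quasiperiodic, the error for $\Gamma^c$ is exactly $|\chi_c|$, for all real weights with non-zero sum.
\item[(b)] If $\chi_c>0$ and the weights are non-negative, the error is at least $\chi_c$, even when phase-locked tori are included. There is also one smooth observable for which every such estimate has error at least $\chi_c/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $F^j$ is a diffeomorphism from $\gamma_\xi$ to $\gamma_{f^j\xi}$, so
\begin{equation}\label{eq:length}
\int_{\gamma_\xi}\exp(S_j\log J^c)\dd m=m(\gamma_{f^j\xi})\in[C^{-1},C].
\end{equation}
By Jensen's inequality, the mean of $S_j\log J^c$ over $\gamma_\xi$ is bounded above. Dividing by $j$ gives $\nu(\log J^c)\le0$.

On a quasiperiodic torus, unique ergodicity makes $j^{-1}S_j\log J^c$ converge uniformly to $\nu(\log J^c)$. Equation (\ref{eq:length}) forces this limit to vanish. The assertions about $\Gamma^c$ follow. For the last assertion, take a smooth function within $\chi_c/4$ of $\Gamma^c$ on the attractor of the flow.
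\end{proof}

The vanishing of tangential exponents on a quasiperiodic torus is well known. The consequence here is that it imposes a linear constraint on a fixed H\"older observable, and a hyperchaotic attractor can violate that constraint. Part (a) applies equally to weights fitted to data, as in Ref.~\onlinecite{lsw}, if the library consists of quasiperiodic tori.

\subsection{A hyperchaotic example}

We now verify the hypotheses for (\ref{eq:model}) and estimate the bias. Since $\tau\equiv1$, we identify observables with functions on the section.

\begin{theorem}\label{thm:model}
Fix $\ell\ge10^5$ and $a\ge10^8$. There are $\epsilon_0,c>0$ such that the following hold for every $\omega$ and all $|\epsilon|\le\epsilon_0$.
\begin{enumerate}
\item[(a)] The map (\ref{eq:model}) satisfies (M), so (\ref{eq:midpoint}) converges exponentially. The measure $\mu$ projects to normalised Lebesgue measure on the $(x,\theta)$ torus.
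\item[(b)] The Lyapunov exponents are $\log\ell-\chi_c$, $\chi_c$ and $-\log2\ell$ (twice), with $c\epsilon^2\le\chi_c\le\epsilon^2/c$. The attractor is thus hyperchaotic for $\epsilon\ne0$.
\item[(c)] There is a function of $(x,\theta)$, of $C^{1/2}$ norm at most one, whose mean is missed by at least $c|\epsilon|$ by every non-negative weighting of long-time averages on the tori.
\end{enumerate}
\end{theorem}

The numerical thresholds are chosen only to shorten the estimates. For (a) we use a simple form of the transversality method of Dolgopyat and Tsujii \cite{dolgopyat,tsujii}; related spectral results for perturbed maps are in Refs.~\onlinecite{zhang,cl}. The mechanism in (b) is that of Shub and Wilkinson \cite{sw} and Baraviera and Bonatti \cite{bb}.

\begin{proof}[Proof of (a)]
Let $\bar F$ be the map induced on $(x,\theta)$. It is an area-preserving shear followed by $\bar F_0(x,\theta)=(\ell x,\theta+\omega+a\sin x)$, so it preserves Lebesgue measure. Denote its transfer operator by $\mathcal L_\epsilon$. Integrals over angles are normalised, and $\|\cdot\|$ is the $L^2$ norm.

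Let $P$ average a function of $x$ over the $\ell$ preimages under $x\mapsto\ell x$. Then $\mathcal L_0$ sends $h(x)e^{ik\theta}$ to $g(x)e^{ik(\theta-\omega)}$, where $g=P(e^{-i\kappa\sin x}h)$ and $\kappa=ka$. Since $\|P\|\le1$ and $(Ph)'=P(h')/\ell$,
\begin{equation}\label{eq:deriv}
\|g'\|\le(\|h'\|+|\kappa|\,\|h\|)/\ell .
\end{equation}
With $s$ running over the $\ell$ multiples of $2\pi/\ell$ and $\Psi_s(x)=\sin(x+s)-\sin x$, we also have
\[
\|g\|^2=\frac1\ell\sum_s\int e^{-i\kappa\Psi_s(x)}\,h(x+s)\,\overline{h(x)}\dd x .
\]

Suppose that $k\ne0$, and put $\rho=1/2000$. Insert in each integral the identity
\[
1=\frac{\rho^2}{\Psi_s'^2+\rho^2}+\Psi_s'Q_s,\qquad Q_s=\frac{\Psi_s'}{\Psi_s'^2+\rho^2}.
\]
In the first term use $2|h(x+s)h(x)|\le|h(x+s)|^2+|h(x)|^2$. In the second, integrate by parts, using $|Q_s|\le1/(2\rho)$ and $|Q_s'|\le2/\rho^2$. This gives
\begin{equation}\label{eq:osc}
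\|g\|^2\le\vartheta\|h\|^2+\frac{\|h\|\,\|h'\|}{\rho|\kappa|}+\frac{2\|h\|^2}{\rho^2|\kappa|},\qquad
\vartheta=\sup_x\frac1\ell\sum_s\frac{\rho^2}{(\cos(x+s)-\cos x)^2+\rho^2}.
\end{equation}
The set of $y$ with $|\cos y-\cos x|\le t$ consists of at most two arcs, of total normalised length at most $\sqrt t$. Hence $\vartheta\le\sqrt t+2/\ell+\rho^2/t^2$, and the choice $t=1/400$ gives $\vartheta\le1/10$.

Put $X=\|h'\|$, $Y=\rho|\kappa|\,\|h\|$ and $N^2=4X^2+Y^2$. Since $XY\le N^2/4$, equations (\ref{eq:deriv}) and (\ref{eq:osc}) imply
\[
4\|g'\|^2+\rho^2\kappa^2\|g\|^2\le\Big(\frac8{\ell^2\rho^2}+\vartheta+\frac2{a\rho^2}+\frac14\Big)N^2\le\frac12N^2 .
\]
For $k=0$ the same bound follows from (\ref{eq:deriv}) alone. Summing over $k$, we find that $\mathcal L_0$ contracts the seminorm
\[
\|h\|_*=\big(4\|\partial_xh\|^2+\rho^2a^2\|\partial_\theta h\|^2\big)^{1/2}
\]
by a factor $1/\sqrt2$. The shear increases this seminorm by a factor of at most $1+\rho a|\epsilon|/2$. Thus $\|\mathcal L_\epsilon h\|_*\le\frac34\|h\|_*$ for small $\epsilon$.

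By the Poincar\'e inequality, $\|\mathcal L_\epsilon^kh-\int h\|_{H^1}\le C(3/4)^k\|h\|_{H^1}$. Multiplication by a Lipschitz function is bounded on $H^1$, and
\[
\int A_0\,(A_1\circ\bar F^k)\,(A_2\circ\bar F^n)=\int A_2\,\mathcal L_\epsilon^{n-k}(A_1\mathcal L_\epsilon^kA_0).
\]
This proves the analogue of (M) for $\bar F$, with $e^{-\sigma}=3/4$.

It remains to restore $v$. For $\|A\|_{\rm Lip}\le1$, put $A^{[j]}(x,\theta)=A(F^j(x,\theta,0))$. This function has Lipschitz norm at most $CL^j$, and
\[
|A\circ F^k-A^{[j]}\circ\bar F^{k-j}|\le C(2\ell)^{-j},\qquad k\ge j .
\]
Taking $k=j+1$ shows that $\int A^{[j]}$ converges, with error $O((2\ell)^{-j})$. The limit defines an invariant probability measure $\mu$ that projects to Lebesgue measure. In (M), make this replacement for $A_1$ and $A_2$, and integrate $A_0$ over $v$. With $j\le q=\min(k,n-k)$, the total error is at most
\[
C\big[(2\ell)^{-j}+L^{2j}(3/4)^{q-j}\big]
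\]
times the product of the norms. Taking $j$ to be a sufficiently small fixed fraction of $q$ proves (M).
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Differentiating $\bar F$ shows that the line field spanned by $(\zeta(x,\theta),1)$ is invariant if
\begin{equation}\label{eq:slope}
\zeta=-\epsilon\cos\theta+\frac{\zeta\circ\bar F}{\ell-a\cos\tilde x\,(\zeta\circ\bar F)} .
\end{equation}
The logarithm of its stretching factor is then
\[
j_c=-\log(1-W),\qquad W=\frac a\ell\cos\tilde x\,(\zeta\circ\bar F).
\]

Take $2a|\epsilon|\le1$. The right-hand side of (\ref{eq:slope}) preserves the ball $\|\zeta\|_\infty\le2|\epsilon|$ of continuous functions, and contracts it by a factor of at most $2/\ell$. So there is a unique solution in this ball. It satisfies $\|\zeta+\epsilon\cos\theta\|_\infty\le2|\epsilon|/(\ell-1)$, and hence $\|\zeta\|\ge|\epsilon|/2$.

In the distance $|\Delta x|+|\Delta\theta|/a$, the map $\bar F$ has Lipschitz constant at most $\ell+2$. The right-hand side of (\ref{eq:slope}) therefore has $C^{1/2}$ seminorm at most
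\[
C|\epsilon|+\frac{2\sqrt{\ell+2}}\ell\,[\zeta]_{1/2}\le C|\epsilon|+\tfrac12[\zeta]_{1/2}.
\]
Iterating from $\zeta=0$ gives $[\zeta]_{1/2}\le C|\epsilon|$ for the solution, and so $\|j_c\|_{C^{1/2}}\le C|\epsilon|$.

Tangent vectors of $U$ that project into this line field grow by at most $Ce^{C|\epsilon|k}$ in $k$ steps. For small $\epsilon$ they can have no component along $E^u$, so by dimension they form $E^s\oplus E^c$. Since $E^c$ is close to the $\theta$ direction, it projects isomorphically onto the line field. Thus $j_c$ differs from $\log J^c$ by a continuous coboundary, and the two have the same mean for every invariant measure.

Now change variable from $x$ to $\tilde x$, and use $P(\cos)=0$ and $P(\cos^2)=1/2$. We obtain $\int W=0$ and $\int W^2=a^2\|\zeta\|^2/(2\ell^2)$. Therefore
\[
\chi_c=\int\Big(W+\frac{W^2}2\Big)+O(|\epsilon|^3)=\frac{a^2}{4\ell^2}\|\zeta\|^2+O(|\epsilon|^3),
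\]
which lies between $c\epsilon^2$ and $\epsilon^2/c$. The other exponents follow from $\det D\bar F=\ell$ and the contraction in $v$. This proves (b).

For $\epsilon\neq0$, Theorem~\ref{thm:bias} shows that the mean of $j_c$ is missed by at least $\chi_c$. Dividing $j_c$ by its $C^{1/2}$ norm proves (c).
\end{proof}

Quasiperiodic tori do occur in this example. For $\xi\in\Fix f^n$, the rotation number of $F^n$ on $\gamma_\xi$ is continuous in $\omega$, and increases by $n$ when $\omega$ increases by $2\pi$. Each torus is therefore quasiperiodic for uncountably many $\omega$.

By (a), the mean of a function of $(x,\theta)$ is independent of $\epsilon$, so the classical sum over the unforced RPOs converges to it exactly. For the observable in (c), replacing the RPOs by long-time averages on the forced tori is thus worse than ignoring the forcing. The sum (\ref{eq:midpoint}) converges to the correct value.

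\section{Discussion}\label{sec:discussion}

We have derived weights for unstable invariant tori in flows with a weakly broken symmetry, and proved that they recover the statistics of the attractor, including hyperchaotic ones. Two changes to the proposal of Ref.~\onlinecite{pas} are involved. The weight depends exponentially on the instability accumulated over a circuit. It also varies along the torus, which records that trajectories entering its neighbourhood at different phases are expelled at different rates. Theorem~\ref{thm:bias} shows that this variation cannot in general be discarded.

The weights require no chaotic data, no rotation number and no conjugacy to a rigid rotation, so they are defined in the same way inside and outside Arnold tongues. They can be evaluated by the reorthonormalisation procedure used for the exponents of a torus in Ref.~\onlinecite{pas}. Once the frame has aligned with $E^u$, one retains the growth factor for each circuit instead of averaging it over many circuits. As in periodic orbit theory, convergence is proved for complete libraries, whose size grows exponentially with $n$. Phase-locked tori must be included.

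The results assume a finite-dimensional flow, a Poincar\'e section and hypothesis (H), and the exponential rate further assumes (M). We have not verified these for the Kuramoto--Sivashinsky equation, and we report no computations. The tori of Ref.~\onlinecite{pas} have either one or two unstable directions, which suggests that (H) fails at the parameters studied there. Extending the expansion to attractors whose reduced dynamics has a varying number of unstable directions remains open.

\end{document}
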